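\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\Lb}{\bar\Lambda}

\title{Exact Large-$z$ Behavior of Tree Amplitudes\\ with Fermions of Many Flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact power of $z$ with which a color-ordered tree amplitude of gluons and massless fermions grows or decays under a BCFW shift. The formula holds for any number of particles, any helicities and flavors, and any two reference lines. It covers $N=1$ super Yang-Mills theory and the primitive amplitudes of massless QCD. It replaces the known sufficient conditions for recursion relations with fermions by a necessary and sufficient one, and it fixes the number of bonus relations. The decay can be arbitrarily fast, and the ``bad'' shift of two gluons is allowed exactly when at least four fermion lines must pass between them. With massive spectator quarks, the formula remains an upper bound.
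\end{abstract}

\section{Introduction}

On-shell recursion relations build a tree amplitude from the poles of a rational function $A(z)$, obtained by shifting two external momenta in a complex null direction \cite{bcf,bcfw}. Their validity is decided at $z=\infty$. If $A(z)$ vanishes there, the poles determine the amplitude. If it vanishes faster than $1/z$, the residues also obey sum rules, known as bonus relations \cite{svw}.

For gluons the behavior at infinity is well understood. Shifting two adjacent lines gives $z^{-1}$ for three choices of their helicities and $z^3$ for the fourth \cite{bcfw,ahk}, and non-adjacent lines do better by one power \cite{nonadj,bi}. Luo and Wen \cite{lw} extended the recursion relations to fermions of several flavors and listed reference lines to be avoided. They noticed that $A(z)$ often behaves better than its diagrams suggest, but did not prove these cancellations in general. Schwinn and Weinzierl \cite{sw} then proved sufficient conditions for Born amplitudes in QCD, massive quarks included. Cheung \cite{cheung} treated general two-derivative theories with the background field method of Arkani-Hamed and Kaplan \cite{ahk}. Boundary terms were studied in \cite{fz,jf}, and shifts of massive lines more recently in \cite{los,bp}. In another direction, the recursion was solved in $N=4$ super Yang-Mills theory \cite{dh}, and all massless multi-flavor amplitudes can be extracted from that solution \cite{dhps,melia,schuster,bpv}.

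However, the existing results on $z\to\infty$ are upper bounds, or exact powers in particular cases. It was remarked in \cite{sw} that an internal quark line on the path of the shifted momentum improves a Feynman diagram by $1/z$. Such counting misses cancellations between diagrams, and it cannot show that a shift fails. To our knowledge, the exact power has not been determined for general amplitudes with fermions.

In this paper we determine it for every color-ordered amplitude of gluons and massless fermions, and for every two-line shift. The formula is presented in section 2, after a short review. In section 3 we prove that it is an upper bound, by following the shifted line through a background of gluons and fermions. This explains all the cancellations. In section 4 we prove that the bound is always attained, by reducing an arbitrary amplitude to an MHV amplitude or to a ladder of fermion lines. Section 5 gives the resulting recursion relations and examples. Massive spectators are discussed in the conclusion.

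\section{Review of Two-Line Shifts and an Exact Formula}

We write a null momentum as $p_{\alpha\dot\alpha}=\lambda_\alpha\lt_{\dot\alpha}$ and use the usual brackets $\la i\,j\ra$, $[i\,j]$ and $\la i|P|j]$. All particles are outgoing. The theory consists of a $U(N)$ gauge field, minimally coupled to any number of massless Weyl fermions $\Lambda_f$ in the adjoint representation. There are no scalars. We study the coefficient $A(1,\dots,n)$ of $\tr(T_1\cdots T_n)$ in a tree amplitude, with $n\ge4$. One flavor gives $N=1$ super Yang-Mills theory. A Dirac quark counts as two Weyl flavors, so the primitive amplitudes of massless QCD are also included \cite{melia,schuster,jo}.

A \emph{pairing} $\tau$ joins the external fermions in pairs by non-crossing lines, the two ends of each line having the same flavor and opposite helicities. Each planar Feynman diagram defines a pairing. If flavors are repeated, an amplitude may have several. We assume that there is at least one, and that at least two particles have positive helicity and at least two have negative helicity. Otherwise $A$ vanishes for generic momenta \cite{mp}.

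Choose any two reference lines $i,j$, with helicities $h_i,h_j$. The shift $[i,j\ra$ is
\begin{equation}
\lt_i\to\lt_i+z\lt_j,\qquad \lambda_j\to\lambda_j-z\lambda_i .
\end{equation}
We write $\deg A=d$ if $A(z)=Cz^d+O(z^{d-1})$ at large $z$, with $C\ne0$ for generic momenta. Factorization gives
\begin{equation}\label{pf}
A(z)=\sum_P\frac{T_P}{1-z/z_P}+R(z),\qquad
T_P=\sum_{\rm states}\frac{A_L(z_P)A_R(z_P)}{P^2},
\end{equation}
where $P$ runs over the channels separating $i$ from $j$, $z_P$ is the corresponding pole, and $R$ is a polynomial. The recursion relation $A=\sum_PT_P$ says that $R(0)=0$. Now $R(z_0)$ is just $R(0)$ evaluated at shifted momenta. The relation therefore holds for generic momenta if and only if $\deg A<0$.

We call the other $n-2$ particles \emph{spectators}. They lie on two arcs between $i$ and $j$. Define
\begin{equation}
\delta=\begin{cases}0&i,j\text{ adjacent},\\1&\text{otherwise},\end{cases}
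\qquad
\sigma=\begin{cases}1&h_ih_j>0,\\0&h_ih_j<0.\end{cases}
\end{equation}
In a pairing $\tau$, a line is \emph{separating} if it has one end on each arc. It is \emph{active} if it is separating or ends on $i$ or $j$, and \emph{passive} otherwise. Let
\begin{itemize}
\item $m$ be the number of separating lines;
\item $\nu$ be the number of spectators that are ends of active lines;
\item $\iota=1$ if $\delta=1$ and some arc contains no end of an active line, and $\iota=0$ otherwise.
\end{itemize}
Finally, $i$ and $j$ are \emph{identical} if they have the same helicity and are both gluons or both fermions of one flavor.

Our main result is that, for every such amplitude and every shift,
\begin{equation}\label{main}
\boxed{\ \deg A=h_i-h_j+1-c\ }
\end{equation}
where
\begin{equation}\label{cost}
c_\tau=\frac{\nu}{2}+\sigma+\iota,\qquad
c=\begin{cases}
\min_\tau c_\tau&i,j\text{ not identical},\\[2pt]
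\max\big(\min_\tau c_\tau,\ 2+\delta\big)&i,j\text{ identical}.
\end{cases}
\end{equation}

Table 1 spells this out when all fermion lines have different flavors, so that the pairing is unique. It uses $r=m+\iota$. One has $r=\max(m,\delta)$ unless $i$ and $j$ are fermions on different lines. In that case $r=m$, except that $r=1$ when $m=0$, $\delta=1$ and the partners of $i$ and $j$ lie on the same arc.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
reference lines $(i,j)$ & $\deg A$ & recursion holds\\ \hline
$(g^-,g^+)$, $(\Lambda^-,g^+)$, $(g^-,\Lambda^+)$, $(\Lambda^+,g^+)$, & $-1-r$ & always\\
\qquad $(g^-,\Lambda^-)$, $(\Lambda^-,\eta^+)$, $(\Lambda^\pm,\eta^\pm)$ & &\\
$(g^\pm,g^\pm)$ & $-\max(m,1+\delta)$ & always\\
$(\Lambda^-,g^-)$, $(g^+,\Lambda^+)$, $(\Lambda^-,\Lambda^+)$ & $-r$ & iff $r\ge1$\\
$(\Lambda^+,\eta^-)$ & $1-r$ & iff $r\ge2$\\
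$(\Lambda^+,g^-)$, $(g^+,\Lambda^-)$, $(\Lambda^+,\Lambda^-)$ & $2-r$ & iff $r\ge3$\\
$(g^+,g^-)$ & $3-r$ & iff $r\ge4$
\end{tabular}
\caption{Exact degrees when every line has its own flavor. $\Lambda$ and $\eta$ are different flavors, and the signs $\pm$ within a pair are equal.}
\end{table}

Parity exchanges $\lambda$ with $\lt$, reverses all helicities and interchanges the roles of $i$ and $j$. It leaves (\ref{main}) unchanged, and we will use it freely.

\section{Hard Lines in a Background with Fermions, and an Upper Bound}

Choose a frame in which $\lambda_i=(1,0)$ and $\lt_j=(1,0)$, and name the components of a vector
\begin{equation}
(p_+,\,p,\,\bar p,\,p_-)=(p_{1\dot1},\,p_{1\dot2},\,p_{2\dot1},\,p_{2\dot2}).
\end{equation}
Its square is $p_+p_--p\bar p$. Bars do not denote complex conjugation. The shift adds $z$ to $p_{i+}$ and subtracts $z$ from $p_{j+}$. Also $p_{i-}=p_{j-}=0$, and $k_-=\pm\la i|k|j]$ for any momentum $k$.

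Three components of momentum conservation can be solved for $\lt_i$ and $\lambda_j$. The spinors of the spectators are then free, subject only to
\begin{equation}\label{constraint}
\sum_{\rm spectators}\lambda_{k2}\lt_{k\dot2}=0 .
\end{equation}
In particular, $k_-\neq0$ for the total momentum of any nonempty proper subset of the spectators.

Following \cite{ahk,cheung}, we regard the spectators as a classical solution $(B,\Lambda_f,\Lb_f)$ of the field equations, linear in each spectator. Its coefficients are the Berends-Giele currents \cite{bg}. Then $A(z)$ is the amputated on-shell two-point function of \emph{hard} fluctuations around this background. In a given color ordering, each background field carries consecutive spectators from a single arc. Since the background is on shell, its gauge and the gauge of the fluctuations may be chosen independently.

For the background we take $B_-=0$, as in \cite{ahk}. This can be imposed on every current with $k_-\ne0$. The only exception is the current containing all the spectators, which occurs when $\delta=0$. We return to it below.

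\medskip\noindent\emph{The quadratic Lagrangian.}
We absorb the coupling and factors of $\sqrt{-1}$, so that covariant derivatives are $\partial+[B,\,\cdot\,]$ and $\partial$ multiplies a plane wave by its momentum. Constant normalizations will play no role. Put
\begin{equation}
G=[D_+,D],\quad \bar G=[D_+,\bar D],\quad H=[\bar D,D_-],\quad F=[D_+,D_-]-[D,\bar D].
\end{equation}
Up to a total derivative, the Yang-Mills Lagrangian is the determinant of the self-dual field strength \cite{cs}. Thus
\begin{equation}
L=\tr\Big\{GH-\tfrac14F^2+\sum_f\big(\Lb^1D_+\Lambda^1+\Lb^2D\Lambda^1+\Lb^1\bar D\Lambda^2+\Lb^2D_-\Lambda^2\big)\Big\},
\end{equation}
where superscripts are spinor indices and the flavor label is suppressed.

Let $(a_+,a,\bar a,a_-)$ be the fluctuation of $B$. Let $(\xi,\chi)$ and $(\bar\xi,\bar\chi)$ be those of $(\Lambda^1,\Lambda^2)$ and $(\Lb^1,\Lb^2)$. We choose the gauge $a_+=0$, which is possible because $D_+$ is invertible on hard fields. The field strengths change by
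\begin{equation}
\Delta G=D_+a,\quad \Delta H=\bar Da_--D_-\bar a+[\bar a,a_-],\quad
\Delta F=D_+a_--D\bar a+\bar Da-[a,\bar a].
\end{equation}
After integrating by parts, the quadratic part of $L$ is
\begin{align}
\tr\Big\{&\bar Da\,D\bar a-D_+a\,D_-\bar a+\tfrac12F[a,\bar a]-\tfrac14(D_+a_--D\bar a-\bar Da)^2+Ja_-\nonumber\\
&+\sum_f\big(\bar\chi D_-\chi+\bar\chi[a,\Lambda^1]+\Lb^1[\bar a,\chi]+\bar\xi D_+\xi+\bar\xi K+\bar K\xi\big)\Big\},
\end{align}
with
\begin{gather}
J=[\bar G,a]+[G,\bar a]-\sum_f\big(\{\Lb^2,\chi\}+\{\Lambda^2,\bar\chi\}\big),\nonumber\\
K=\bar D\chi+[\bar a,\Lambda^2],\qquad \bar K=-D\bar\chi+[\Lb^2,a].
\end{gather}
The fields $a_-$, $\xi$ and $\bar\xi$ are auxiliary. Eliminating them, as usual in light-front theory \cite{ks}, leaves
\begin{align}\label{L2}
L_2=\tr\Big\{&\bar Da\,D\bar a-D_+a\,D_-\bar a+\tfrac12F[a,\bar a]+JD_+^{-1}(D\bar a+\bar Da)+(D_+^{-1}J)^2\nonumber\\
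&+\sum_f\big(\bar\chi D_-\chi+\bar\chi[a,\Lambda^1]+\Lb^1[\bar a,\chi]-\bar KD_+^{-1}K\big)\Big\}.
\end{align}

\medskip\noindent\emph{Power counting.}
A diagram for the two-point function is a chain of vertices from (\ref{L2}). The propagators join $a$ to $\bar a$ and $\chi$ to $\bar\chi$. For a line of momentum $P$ they are $1/P^2$ and $P_+/P^2$, where $P_+=\pm z+O(1)$ and $P^2=\pm zP_-+O(1)$ with $P_-\ne0$. Up to constants, the external wave functions are
\begin{equation}
g^-:\ a=\frac{\lambda_1}{\lt_{\dot1}},\qquad \Lambda^-:\ \chi=\lambda_1,\qquad
\Lambda^+:\ \bar\chi=\lt_{\dot1},\qquad g^+:\ \bar a=\frac{\lt_{\dot1}}{\lambda_1}.
\end{equation}
Here $(\lambda_1,\lt_{\dot1})$ behaves as $(1,z)$ for line $i$ and as $(-z,1)$ for line $j$.

Assign a factor $z^{1/2}$ to each hard fermion at a vertex, and remove it from the attached propagator or wave function. Every propagator then behaves as $\pm1/(zP_-)$, and the two wave functions give $z^{h_i-h_j}$.

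On a hard field, $D_+=\kappa+O(1)$ with $\kappa=\pm z$. The two hard fields at a vertex have opposite $\kappa$. We expand $D_+^{-1}$ in powers of $1/z$ and treat each term as a separate vertex. A vertex of order $z^{1-\gamma}$ is said to have \emph{cost} $\gamma$. A chain has one propagator fewer than it has vertices, so its order is
\begin{equation}\label{order}
z^{\,h_i-h_j+1-\sum\gamma}.
\end{equation}

The \emph{excess} $e$ of a vertex is its cost minus half the number of background fermions in it. A vertex is a \emph{flip} if its hard fields are both barred or both unbarred. Table 2 is read off from (\ref{L2}). Further terms in the expansion of $D_+^{-1}$ raise both cost and excess by positive integers.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c|c}
term & hard fields & background fermions & $\gamma$ & $e$ & contains flips\\ \hline
$\bar\chi[a,\Lambda^1]$, $\Lb^1[\bar a,\chi]$ & $g\Lambda$ & 1 & $1/2$ & 0 & no\\
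first three terms & $gg$ & 0 & 1 & 1 & no\\
$\bar KD_+^{-1}K$ & $\Lambda\Lambda$ & 0 & 1 & 1 & no\\
 & $g\Lambda$ & 1 & $3/2$ & 1 & yes\\
 & $gg$ & 2 & 2 & 1 & no\\
$JD_+^{-1}(D\bar a+\bar Da)$ & $g\Lambda$ & 1 & $3/2$ & 1 & yes\\
 & $gg$ & 0 & 2 & 2 & yes\\
$(D_+^{-1}J)^2$ & $\Lambda\Lambda$ & 2 & 2 & 1 & yes\\
 & $g\Lambda$ & 1 & $5/2$ & 2 & yes\\
 & $gg$ & 0 & 3 & 3 & yes
\end{tabular}
\caption{Leading cost and excess of the vertices in the gauge $B_-=0$.}
\end{table}

The exceptional current with $B_-\ne0$ adds vertices of cost zero through $D_-$. They are not flips, and they occur only in chains with one vertex. Such chains have $\delta=\nu=\sigma=0$, hence $c_\tau=0$, and obey the claimed bound. We may leave them aside.

The only vertex with $e=0$ is
\begin{equation}
V_0=\tr\big(\bar\chi[a,\Lambda^1]+\Lb^1[\bar a,\chi]\big).
\end{equation}
We also need three flips with unbarred hard fields. The two $a\chi$ terms with $e=1$ combine, because $\kappa_\chi=-\kappa_a$:
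\begin{equation}\label{V1}
V_1=\frac1{\kappa_a}\tr\Lb^2\big([\bar Da,\chi]+[a,\bar D\chi]\big)
=-\frac1{\kappa_a}\tr\big(\Xi\,[a,\chi]\big),\qquad \Xi=\bar D\Lb^2 .
\end{equation}
The only other unbarred flip with $e=1$ is
\begin{equation}
V_2=-\frac1{z^2}\tr\Big(\sum_f\{\Lb^2_f,\chi_f\}\Big)^2 .
\end{equation}
Last, the flip of cost 2 between two gluon fields $a,a'$ is
\begin{equation}\label{V3}
V_3=\frac1{\kappa_a}\tr\big([\bar G,a']\bar Da-[\bar G,a]\bar Da'\big)=\frac1{\kappa_a}\tr\big((\bar D\bar G)[a,a']\big).
\end{equation}
The final forms of (\ref{V1}) and (\ref{V3}) show an important cancellation. The fields $\Xi$ and $\bar D\bar G$ enter the trace as single matrices, so all the spectators in either one lie on the same arc.

\medskip\noindent\emph{Every chain costs at least $c_\tau$.}
Expand the background into trees, so that each term has a definite pairing $\tau$. A separating line cannot lie within one background field. It therefore meets the chain and supplies two background fermions. A line with exactly one end on a reference particle supplies one, and a line joining $i$ to $j$ supplies none. A passive line supplies two if it meets the chain, and none otherwise. If $t$ passive lines meet the chain, there are $\nu+2t$ background fermions, and
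\begin{equation}\label{E}
\sum\gamma=\frac\nu2+E,\qquad E=t+\sum e .
\end{equation}

By parity, we may suppose that $h_i,h_j<0$ if $\sigma=1$. Both external fields are then unbarred, so the chain must contain an unbarred flip. This proves $E\ge\sigma$.

Suppose $E=\sigma$. Then $t=0$, and all vertices are of type $V_0$, apart from one $V_1$ or $V_2$ if $\sigma=1$. Every spectator belongs to one of the fields $\Lambda^1$, $\Lb^1$, $\Lb^2$ or $\Xi$ in these vertices. Each such field lies on one arc and, since $t=0$, contains an end of an active line. Every nonempty arc thus contains such an end, and $\iota=0$. As $E$ is an integer, we conclude that $E\ge\sigma+\iota$. The cost is at least $c_\tau$.

\medskip\noindent\emph{Identical reference lines.}
Now let $i$ and $j$ be identical, with negative helicity. The cost is an integer, since the number of background fermions is even. It is at least 2, since a flip costs at least $3/2$. It remains to show that the terms of cost 2 cancel when $\delta=1$.

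By Table 2, a chain of cost 2 is a single $V_3$, a single $V_2$, or a $V_0$ joined to a $V_1$. The vertex $V_3$ makes $i$ and $j$ neighbors in the trace, so it does not contribute. For the others we use two identities, valid for fermionic matrices $X,Y$:
\begin{equation}\label{jac}
\tr\big([X,a_j][Y,a_i]\big)-(i\leftrightarrow j)\simeq0,\qquad
\tr\big(\{X,\chi_j\}\{Y,\chi_i\}\big)+(i\leftrightarrow j)\simeq0 .
\end{equation}
Here $\simeq$ means that terms with $i$ next to $j$ are dropped. Indeed, what remains of the first trace is $\tr(Xa_jYa_i)+\tr(Xa_iYa_j)$, which is symmetric in $i,j$. What remains of the second is $\tr(X\chi_jY\chi_i)-\tr(X\chi_iY\chi_j)$, which is antisymmetric.

For two gluons, join $V_0$ to $V_1$ by the leading fermion propagator $\partial_-^{-1}$. Since $p_{i-}=p_{j-}=0$, it acts only on the background field. Using $\kappa_i=-\kappa_j=z$, we get for each flavor
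\begin{equation}
\frac1z\Big\{\tr\big([\Xi,a_j][\partial_-^{-1}\Lambda^1,a_i]\big)-(i\leftrightarrow j)\Big\}\simeq0 .
\end{equation}
For two fermions of the same flavor, join $V_0$ to $V_1$ by the leading gluon propagator $(\kappa\partial_-)^{-1}$ and add $V_2$. The result is
\begin{equation}
\frac1{z^2}\Big\{\tr\big(\{\Xi,\chi_j\}\{\partial_-^{-1}\Lb^1,\chi_i\}\big)
-\tr\big(\{\Lb^2,\chi_j\}\{\Lb^2,\chi_i\}\big)+(i\leftrightarrow j)\Big\}\simeq0 .
\end{equation}
Corrections to the propagators cost a further power of $z$. So the cost is at least $2+\delta$ for identical lines. Together with (\ref{order}), this proves
\begin{equation}\label{upper}
\deg A\le h_i-h_j+1-c .
\end{equation}

\section{Reduction to MHV, $\overline{\rm MHV}$ and Ladder Amplitudes}

We now prove the opposite inequality. Among the pairings that minimize $c_\tau$, fix one with the smallest $\nu$ and call it $\tau$. Consider two operations on neighboring spectators $k,l$.
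\begin{enumerate}
\item If $k$ is a gluon, delete it.
\item If $k$ and $l$ form a passive line of $\tau$, replace them by one gluon of either helicity.
\end{enumerate}
Each operation is a residue in the channel $(p_k+p_l)^2$. At $\la k\,l\ra=0$ the intermediate particle has helicity $h_k+h_l-1$, and at $[k\,l]=0$ it has helicity $h_k+h_l+1$. For the first operation we use $\la k\,l\ra=0$ if $h_k=1$ and $[k\,l]=0$ if $h_k=-1$. For the second we may use either. The residue is a nonzero three-point amplitude, independent of $z$, times an amplitude $A'(z)$ with $n-1$ particles and the same shift.

By section 3, the denominators in the expansion of $A(z)$ at infinity are built from invariants of spectators and from their components $k_-$. We will only apply the operations when $n\ge6$. At a generic point of the pole, no denominator other than $(p_k+p_l)^2$ then vanishes. The residue can be taken term by term, and
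\begin{equation}
\deg A\ge\deg A' .
\end{equation}
The pairings of $A'$ correspond to all pairings of $A$ for the first operation, and to those containing the line $kl$ for the second. The numbers $\delta,\sigma,\nu,\iota$ do not change. Hence $c$ is the same for $A'$ as for $A$, and $\tau$ keeps its defining property.

Let $n_\pm$ count the particles of positive and negative helicity. Each operation lowers exactly one of these numbers by one. We apply operations for as long as $n_+\ge3$, $n_-\ge3$ and one is available. Either we reach an MHV or $\overline{\rm MHV}$ amplitude, or no operation is available and $n\ge6$. It suffices to prove (\ref{main}) in these two cases.

\medskip\noindent\emph{MHV amplitudes.}
By parity we need only consider $n_-=2$. Call the particles of negative helicity $u,v$, and call their partners $u',v'$ if they are fermions. Up to a constant, $A=\mathcal N/\prod_k\la k\ k{+}1\ra$, with the known numerators \cite{mp,lw,dhps}
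\begin{equation}\label{mhv}
\mathcal N=\begin{cases}
\la u\,v\ra^4&\text{no fermions},\\
\la u\,v\ra^3\la u\,v'\ra&\text{one line }vv',\\
\la u\,v\ra^2\la u\,v'\ra\la v\,u'\ra&\text{two flavors, in the order }(u,u',v,v'),\\
\la u\,v\ra^3\la u'\,v'\ra&\text{all other cases with two lines}.
\end{cases}
\end{equation}
The order refers to the four fermions and is understood up to reflection.

The spinor $\lambda_j$ occurs $2-2h_j$ times in $\mathcal N$. Every bracket containing it grows linearly in $z$, except $\la i\,j\ra$. If $\la i\,j\ra$ occurs $\mu$ times in $\mathcal N$, then
\begin{equation}
\deg A=(2-2h_j-\mu)-(1+\delta)=h_i-h_j+1-(w+\delta),\qquad w=h_i+h_j+\mu .
\end{equation}
We must check that $c\ge w+\delta$. The values of $w$ follow from (\ref{mhv}).
\begin{itemize}
\item For two gluons $w=2\sigma$, and for a gluon and a fermion $w=\frac12+\sigma$. Every pairing has $m+\iota\ge\delta$, so (\ref{cost}) gives $c\ge w+\delta$.
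\item For two fermions that are joined in some pairing, $w=0$. Such a pairing has $c_\tau=\delta$, and any other has $c_\tau\ge1$.
\item For two fermions on different lines of a unique pairing, there are two possibilities. If their partners lie on the same arc, then $w=1+\sigma$ and $c=1+\sigma+\delta$. If they lie on different arcs, then $w=\sigma$, $\delta=1$ and $c=1+\sigma$.
\item In the remaining case there are four fermions of one flavor with alternating helicities, and $i,j$ are identical. Then $w=2$ and $c\ge2+\delta$.
\end{itemize}

\medskip\noindent\emph{Ladder amplitudes.}
Suppose that $n\ge6$ and no operation is available. There is no passive line, since an innermost one would enclose either a gluon or nothing. A spectator gluon would have to be alone on its arc, which would force $m=0$ and $n\le5$. So all spectators are ends of active lines, and
\begin{equation}
\nu=n-2\ge4,\qquad m\ge1,\qquad \iota=0,\qquad c=\frac\nu2+\sigma .
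\end{equation}
The lines cross the disk one after another between $i$ and $j$, like the rungs of a ladder.

We first show that $\tau$ is the only pairing. A pairing with smaller $\nu$ would have $\nu$ smaller by at least 2, hence a value of (\ref{cost}) no larger than $c_\tau$. This contradicts the choice of $\tau$. So no pairing has a passive line.

A pairing without passive lines is fixed by the lengths of the arcs, with one exception. If $i,j$ are fermions and the arcs $(k_1,k_2,\dots)$ and $(l_1,l_2,\dots)$, read from $i$, are equally long, there are two candidates:
\begin{equation}
(i\,k_1)(l_1k_2)(l_2\,x)\cdots\qquad\text{and}\qquad(i\,l_1)(k_1l_2)\cdots .
\end{equation}
Here $x=k_3$, or $x=j$ if the arcs have length two. If both were pairings, then $i,k_2,l_2$ would have one flavor and one helicity, and $k_1,l_1,x$ would have that flavor and the opposite helicity. We could replace the three displayed lines of the first candidate by $(k_1k_2)(l_1l_2)(i\,x)$. This pairing has passive lines, which is impossible. Thus $\tau$ is unique.

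In a ladder every background field is a single external fermion, with
\begin{equation}
(\Lambda^1,\Lambda^2)=(\lambda_{k2},-\lambda_{k1})\qquad\text{or}\qquad
(\Lb^1,\Lb^2)=(\lt_{k\dot2},-\lt_{k\dot1}).
\end{equation}

Let $\sigma=0$. A chain of cost $c$ has $E=0$ and consists of vertices $V_0$. Planarity fixes the order in which it meets the lines. The form of $V_0$ fixes the order of the two ends of each separating line: starting from $i$, the end whose helicity has the sign of $h_i$ is absorbed first. There is therefore exactly one such chain. With $d=h_i-h_j+1-c$, it gives
\begin{equation}\label{ladder}
A(z)\ \propto\ z^d\ \frac{\prod_{h_k<0}\la i\,k\ra\ \prod_{h_k>0}[k\,j]}{\prod_{s=1}^{n-3}\la i|P_s|j]}+O(z^{d-1}),
\end{equation}
where $k$ runs over spectators and $P_s$ is the total momentum of the first $s$ absorbed. The coefficient is not zero.

Let $\sigma=1$, with $h_i,h_j<0$. A chain of cost $c$ has one vertex $V_1$ or $V_2$, and all others are $V_0$. There are now several chains, and we separate them by their dependence on $y_k=\lt_{k\dot1}$. These are independent variables, since they do not occur in (\ref{constraint}). The vertices $V_0$ and the leading propagators do not depend on them. The vertex $V_1$ contributes $\Xi=-\lambda_{k2}\,y_k^2$. The vertex $V_2$ contributes $y_ky_l$, where $k$ and $l$ are the positive-helicity ends of two successive lines.

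Since $\nu\ge4$, there are at least two lines. Choose two successive ones. Their monomial $y_ky_l$ arises from just one chain, because the vertices $V_0$ on either side of $V_2$ are ordered uniquely, as before. Its coefficient is a nonzero constant times a product of factors $\lambda_{s2}$, $\lt_{s\dot2}$ and $1/P_-$. So the term of cost $c$ does not vanish.

The bound (\ref{upper}) is thus attained in every case, and (\ref{main}) is proved.

\section{Recursion Relations and Bonus Relations}

By (\ref{pf}) and (\ref{main}), the recursion relation holds without a boundary term if and only if
\begin{equation}
c>h_i-h_j+1 .
\end{equation}
The two entries marked ``always'' in Table 1 are the massless shifts allowed in \cite{sw}. The other rows say exactly when the remaining shifts can be used. The restrictions in \cite{lw} on an adjacent fermion and gluon of equal helicity, and on the adjacent ends of one line, are the case $r=0$ of the entry with degree $-r$. As found in \cite{sw}, two fermions of different flavors and equal helicity need no restriction when there are no scalars.

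Suppose that $\deg A=d<0$. Expanding (\ref{pf}) at infinity gives
\begin{equation}
\sum_PT_P\,z_P^{\,s}=0\quad(s=1,\dots,-d-1),\qquad \sum_PT_P\,z_P^{-d}\ne0 .
\end{equation}
There are exactly $-d-1$ consecutive bonus relations. As in gravity \cite{svw}, they shorten the recursion. For any set $S$ of at most $-d-1$ channels, the function $A(z)\prod_{Q\in S}(1-z/z_Q)$ still vanishes at infinity, so
\begin{equation}
A=\sum_{P\notin S}T_P\prod_{Q\in S}\Big(1-\frac{z_P}{z_Q}\Big).
\end{equation}
For example, if a $(g^-,g^+)$ pair is separated by $m$ lines in every pairing, any $m$ channels can be dropped.

In $N=1$ super Yang-Mills theory, shifts of two gluons take a simple form. Let $q$ be the absolute difference between the numbers of positive- and negative-helicity gluinos on one arc. Every pairing has $m\ge q$. Equality is reached by repeatedly joining successive gluinos of opposite helicity within each arc, and then joining the leftover ones across. Therefore
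\begin{equation}
\deg A=\begin{cases}
-1-\max(q,\delta)&(g^-,g^+),\\
-\max(q,1+\delta)&(g^\pm,g^\pm),\\
3-\max(q,\delta)&(g^+,g^-).
\end{cases}
\end{equation}
The last shift is allowed if and only if $q\ge4$. This first happens for two gluons and eight gluinos.

As a check beyond MHV, consider two nested lines of different flavors at six points. Under the shift $[3,4\ra$, every channel except $(4,5)$ would cut both lines. The single remaining term gives, up to a constant,
\begin{equation}
A(g_1^-\Lambda_2^-\eta_3^-g_4^+\eta_5^+\Lambda_6^+)=
\frac{\la3|4+5|6]^2}{(p_3+p_4+p_5)^2\,[6\,1][1\,2]\la3\,4\ra\la4\,5\ra}.
\end{equation}
Its degrees can be read off directly:
\begin{equation}
\begin{array}{c|cccccc}
\text{shift}&[1,4\ra&[4,1\ra&[2,4\ra&[1,3\ra&[3,1\ra&[2,5\ra\\ \hline
r&2&2&1&1&1&0\\
\deg A&-3&1&-2&-2&-1&-1
\end{array}
\end{equation}
All agree with Table 1. For the shifts $[1,4\ra$ and $[4,1\ra$, this amplitude is a ladder with $\sigma=0$.

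\section{Conclusion}

We have found the exact large-$z$ behavior of all color-ordered tree amplitudes of gluons and massless fermions under two-line shifts. It depends only on the reference lines and on how the fermion lines run relative to them. This classifies the allowed shifts completely and counts the bonus relations of each. The cancellations between diagrams are accounted for by the two light-cone gauges, the total derivatives in (\ref{V1}) and (\ref{V3}), and the identities (\ref{jac}). Theories with scalars, and shifts of massive lines, are outside the scope of the formula.

We end by showing that the upper bound (\ref{upper}) survives when some spectators are massive quarks, in arbitrary spin states. A pairing may then join a massive quark to an antiquark of its flavor regardless of spin. The reference lines remain massless.

A Dirac mass couples two Weyl flavors $f,f'$. In the quadratic Lagrangian it adds $M\chi_{f'}$ to $\bar K_f$ and $\bar M\bar\chi_{f'}$ to $K_f$, and likewise with $f\leftrightarrow f'$. The constants $M,\bar M$ are proportional to the mass. Three kinds of terms appear in $\bar KD_+^{-1}K$, together with their barred counterparts.

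The term $M\bar M\chi D_+^{-1}\bar\chi$ puts the mass in the propagator, without changing its leading behavior. Its vertices have $e\ge2$ and are not flips. The term $M\chi_{f'}D_+^{-1}[\bar a,\Lambda_f^2]$ has $e\ge1$ and is not a flip either. The remaining terms combine, after integration by parts, into
\begin{equation}
M\tr\big(\chi_{f'}D_+^{-1}\bar D\chi_f+\chi_fD_+^{-1}\bar D\chi_{f'}\big)
=-M\tr\big(\chi_{f'}D_+^{-1}[\bar G,D_+^{-1}\chi_f]\big).
\end{equation}
This is a flip with cost and excess at least 2. It cannot be the only vertex of a chain, because its hard fields are massive.

Hence $V_0$ is still the only vertex with $e=0$, and $V_1,V_2$ are still the only unbarred flips with $e=1$. For identical reference lines there are no new chains of cost 2. The proof in section 3 applies unchanged, so every shift allowed by (\ref{cost}), and every bonus relation it implies, remains valid with massive spectators. We do not claim that the bound is attained for each of their spin states.

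\end{document}
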